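\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newfont{\cyrrlarge}{wncyr10}
\def\Sha{\mbox{\cyrrlarge Sh}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\F}{{\bf F}}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\Q_p}
\newcommand{\Fp}{\F_p}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\bD}{\overline{D}}
\newcommand{\bM}{\overline{M}}
\newcommand{\bN}{\overline{N}}
\newcommand{\bO}{\overline{\cO}}
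\newcommand{\bY}{\overline{Y}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\maps}{\longrightarrow}
\newcommand{\dual}{\wedge}
\DeclareMathOperator{\ord}{ord}
\newcommand{\ordp}{\ord_p}
\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\title{Kurihara's Theorem for Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime unramified in a number field $K$, let $K_n$ be the
layers of any $\Zp$-extension of $K$, and let $A/K$ be an abelian variety with
good, non-anomalous reduction above $p$ and Tamagawa factors prime to $p$.
We give an explicit lower bound for the order of the $p$-Selmer group of $A$
over every $K_n$, computed from Dieudonn\'e modules modulo $p$.  The bound is
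attained if and only if the Selmer group over $K$ vanishes and an explicit
local condition holds.  In that case $A(K_n)$ is finite, and we determine the
structure of the $p$-part of the Tate--Shafarevich group.
\end{abstract}

\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve with good supersingular reduction at an odd
prime $p$, and let $\Q_n$ be the $n$-th layer of the cyclotomic
$\Zp$-extension.  Kurihara \cite{Kurihara} found, under analytic hypotheses, an
exact formula for the order of $\Sha(E/\Q_n)[p^\infty]$.  Pollack
\cite[Theorem 1.1]{Pollack} proved the same formula assuming only that $E(\Q)$
is finite, $p\nmid\Tam(E/\Q)$ and $\Sha(E/\Q)[p]=0$.  For $a_p=0$, Iovita and
Pollack \cite{IP} extended it to $\Zp$-extensions totally ramified above $p$ of
number fields in which $p$ splits completely.

This paper treats abelian varieties of any dimension and any Newton polygon,
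along any $\Zp$-extension of a number field in which $p$ is unramified.  It
also determines exactly when the resulting formula holds.

We need some notation.  Let $p$ be odd and unramified in $K$, and let
$K_\infty/K$ be a $\Zp$-extension with group $\Gamma$ and layers $K_n$.  Fix a
generator $\gamma$ of $\Gamma$ and put $T=\gamma-1$ and $\Omega=\Fp[[T]]$.  Let
$A/K$ be an abelian variety of dimension $g$ with good reduction at each
$v\mid p$.  Write $\F_v$ for the residue field at $v$, $f_v$ for its degree,
and $p^{h_v}$ for the index in $\Gamma$ of the inertia group at $v$ (so
$h_v=\infty$ if $v$ is unramified).

Suppose that $h_v<\infty$, and let $k$ be the completion of $K_{h_v}$ at a
prime over $v$.  It is unramified over $\Qp$; call its residue field $\F$.
Let $\bD$ be the reduction mod $p$ of the covariant Dieudonn\'e module of the
formal group $\hat A$ over $k$.  It carries a Frobenius $F$, a Hodge subspace
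$\bD^0$ and a divided Frobenius $\vp:\bD^0\to\bD$, with
$\bD=F\bD\oplus\vp\bD^0$ (see section \ref{sec:formal}).  Define
$g$-dimensional subspaces of $\bD$ by
\begin{equation}\label{eq:U}
U_1=F\bD,\qquad U_{i+1}=FU_i\oplus\vp(U_i\cap\bD^0).
\end{equation}
This sequence is eventually periodic.  The reciprocity map of $k$, followed by
an identification of the inertia group with $\Zp$, sends $1+pz$ to
$\Tr_{\F/\Fp}(\alpha z)$ mod $p$ for some $\alpha\in\F^\times$.  Put
$\theta=\alpha^{1-p}$; for the cyclotomic extension, $\theta=1$.  Set
\begin{equation}\label{eq:d}
d_i=\dim_\F\,(U_i\cap\bD^0),\qquad
\delta_i=\dim_{\Fp}\big((F-\theta)U_i\cap(1-\vp)\bD^0\big).
\end{equation}
We add a subscript $v$ when necessary.  The $d_{v,i}$ are unchanged by
unramified extension of $k$, so they depend only on $A/K_v$.  Call a level
$n\geq1$ {\it regular} if $\delta_{v,n-h_v}=0$ for all $v$ with $h_v<n$.
Finally, put
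$$
q_n=(p-1)\sum_{v\mid p}f_v\sum_{i=1}^{n-h_v-1}d_{v,i}\,p^{n-1-i},\qquad
e_n=\sum_{m=1}^nq_m=\sum_{v\mid p}f_v\sum_{i=1}^{n-h_v-1}d_{v,i}\,(p^{n-i}-p^{h_v}).
$$
In section \ref{sec:weights} a refinement of (\ref{eq:U}) attaches $g$
integers, its {\it weights}, to each $U_i$.  Let $\cA_n$ be the multiset
containing $p^{h_v}a$ with multiplicity $f_v$, for each $v$ with $h_v<n$ and
each weight $a$ of $U_{v,n-h_v}$.  Its sum is $q_n$.

\begin{thm}\label{thm:main}
Assume that
\begin{enumerate}
\item[(a)] $p\nmid\#A(\F_v)$ for all $v\mid p$,
\item[(b)] $p\nmid\Tam(A/K)$.
\end{enumerate}
Then $\#\Sel_p(A/K_n)\geq p^{e_n}$ for every $n\geq0$.  Equality holds if and
only if $A(K)$ is finite, $\Sha(A/K)[p]=0$ and the levels $1,\dots,n$ are
regular.  In that case, writing $\Sha_n=\Sha(A/K_n)[p^\infty]$, we have the
following.
\begin{enumerate}
\item $A(K_n)$ is finite and $\ordp(\#\Sha_n)=e_n$.
\item As an abelian group,
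$\Sha_n\cong\bigoplus_{m=1}^n(\Z/p^{n-m+1}\Z)^{q_m-q_{m-1}}$.
\item For $0\leq j<n$, restriction identifies $\Sha_{n-j}$ with $p^j\Sha_n$,
and as Galois modules
$$
p^j\Sha_n/p^{j+1}\Sha_n\cong\bigoplus_{a\in\cA_{n-j}}\Omega/T^a\Omega.
$$
\end{enumerate}
\end{thm}

If $A$ is ordinary above $p$ then $\bD^0=0$, so every level is regular and
$e_n=0$.  This case follows from Mazur's control theorem \cite{Mazur}.  For
supersingular elliptic curves (a) is automatic and the invariants are as
follows.

\begin{cor}\label{cor:ell}
Let $A$ be the base change to $K$ of an elliptic curve $E/\Q$ supersingular at
$p$, and suppose that every $v\mid p$ is totally ramified in $K_\infty$.  Then
$$
e_n=[K:\Q]\sum_{1\leq i<n,\ i\ \mathrm{odd}}(p^{n-i}-1).
$$
Odd levels are regular.  An even level is regular if and only if, for each
$v\mid p$, the polynomial $X^{p^2}+\theta_vX$ has no root in $\F_v^\times$.
This holds for every such $\Zp$-extension if all the $f_v$ are odd.  It holds
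for the cyclotomic one if and only if no $f_v$ is divisible by $4$.
\end{cor}

\begin{remark}
For $K=\Q$ we recover parts 1 and 2 of Pollack's theorem, and for his part 3
see Remark \ref{rmk:pm}.  In this case the group structure in (2) goes back to
Kurihara.  Finiteness and the order formula in the cyclotomic case of
Corollary \ref{cor:ell}, with $4\nmid f_v$, were announced without proof by
Nasybullin \cite{Nasybullin}.  Theorem \ref{thm:main} shows that his condition
on $f_v$ is necessary.
\end{remark}

\begin{remark}
The three hypotheses of Pollack's theorem do not suffice in general.  The bound
is never attained for $n\geq h_v+2$ if $A$ is a surface whose reduction at $v$
is supersingular but not superspecial (Remark \ref{rmk:examples}).  Even
finiteness can fail at irregular levels.  Take $E:y^2=x^3-x$, $K=\Q(i)$ and
$p\equiv3\pmod 4$ with $p\geq7$.  Then (a) and (b) hold, and $\Sel_p(E/K)=0$ by
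\cite{Rubin}.  For the anticyclotomic extension $\theta=-1$, so the even levels
are irregular, and the rank of $E(K_n)$ is known to be unbounded
\cite[\S1]{Greenberg}.
\end{remark}

In the presence of irregular levels, a bound on finitely many Selmer groups
still gives an exact formula at every layer.  When $\Sel_p(A/K_n)$ is finite,
put
$$
\lambda_n=\ordp(\#\Sel_p(A/K_n))-\ordp(\#\Sel_p(A/K_{n-1}))-q_n.
$$

\begin{thm}\label{thm:irregular}
Assume {\rm(a)}, {\rm(b)}, that $\Sel_p(A/K)=0$, and that every $v\mid p$ is
totally ramified in $K_\infty$.  Choose $i,m\geq1$ with $U_{v,i+m}=U_{v,i}$ for
all $v\mid p$.  Suppose that for some $n_0\geq i$ the group
$\Sel_p(A/K_{n_0+m-1})$ is finite and
$$
\lambda_n\leq(p-2)p^{n-i}\qquad\text{for }n_0\leq n<n_0+m.
$$
Then $\Sel_p(A/K_n)$ is finite for all $n$, and $\lambda_{n+m}=\lambda_n$ for
all $n\geq n_0$.
\end{thm}

For the curves of Corollary \ref{cor:ell} one can take $i=n_0=1$ and $m=2$.
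Thus if $\lambda_2\leq p(p-2)$, then
$\ordp(\#\Sha_n)=e_n+\lambda_2\lfloor n/2\rfloor$ for all $n\geq0$.

The formula also extends to $\Zp^d$-extensions.  For a character $\chi$ of
$p$-power order, let $p^{n_v(\chi)}$ be its order on the inertia group at $v$.

\begin{thm}\label{thm:multi}
Assume {\rm(a)}, {\rm(b)} and that $\Sel_p(A/K)=0$.  Let $L/K$ be a finite
subextension of the compositum of all $\Zp$-extensions of $K$.  Suppose that
each cyclic subextension of $L/K$ is a layer $K_n$ of a $\Zp$-extension whose
levels $1,\dots,n$ are regular.  Then $A(L)$ is finite and
$$
\ordp(\#\Sha(A/L)[p^\infty])=\sum_\chi\sum_{v\mid p}f_v\sum_{i=1}^{n_v(\chi)-1}d_{v,i}\,p^{-i},
$$
where $\chi$ runs over the characters of $\Gal(L/K)$.
\end{thm}

The regularity assumption here is automatic for a supersingular $E/\Q$ when
all the $f_v$ are odd.  We do not treat $p=2$, fields in which $p$ ramifies, or
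bad reduction above $p$.

Growth formulas that allow a non-trivial Selmer group over $K$ are proved in
\cite{PR03,Kobayashi,Sprung,IP,LeiLim} for elliptic curves and in
\cite{IsikLei} for certain abelian varieties of ${\rm GL}_2$-type.  They hold
for large $n$ and involve undetermined Iwasawa invariants.

Our global argument follows Pollack's, which rests on ideas of Perrin-Riou
\cite{PR90}.  It reduces the problem to the trace map on $\hat A$ between
consecutive layers.  Regularity will imply that the points over $K_v$ are
traces modulo $p$; this condition comes from the theory of arithmetic local
constants of Mazur and Rubin \cite{MR}.  The main new input is the computation
of the trace map in Theorem \ref{thm:trace}; for one-dimensional groups compare
\cite{Haz77}.  The local points of \cite{Kobayashi,IP,KO} are built from torsion
points of formal groups of height one, which are not available in a general
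tower.  We instead construct points modulo $p$ from elements of trace zero in
the rings of integers.  The relations among them are mod $p$ analogues of the
logarithmic matrices of \cite{Sprung,BL}.  Theorem \ref{thm:irregular} is in
the spirit of Fukuda's criterion \cite{Fukuda}, and the proof of Theorem
\ref{thm:multi} uses Fr\"ohlich's notion of factorizability (see
\cite{deSmit}).

Section \ref{sec:iwasawa} contains the global argument, and section
\ref{sec:formal} gives generators and relations for the formal group modulo
$p$.  In section \ref{sec:weights} we define the weights and compute the trace
map.  The results above are proved in section \ref{sec:main}.

\section{Iwasawa theory}\label{sec:iwasawa}

In this section we assume (a), and we set $r=g[K:\Q]$.  Let $A^t$ be the dual
of $A$, and let $L/K$ be a finite abelian $p$-extension unramified outside $p$,
with group $G$.

For $v\mid p$, the groups $A(K_v)$ and $A^t(K_v)$ have no $p$-torsion, by (a)
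and because $p$ is odd and unramified.  A $p$-group acting on a non-zero finite
$p$-group has a non-zero fixed point.  Hence $A$ and $A^t$ have no $p$-torsion
over a completion $L_\p$ with $\p\mid p$, nor over its residue field.  It
follows that
$$
M_L=\bigoplus_{\p\mid p}\hat A(\m_\p)
$$
is the $p$-adic completion of $\bigoplus_{\p\mid p}A(L_\p)$, and that it is
free of rank $r[L:K]$ over $\Zp$.

Let $\Sel_p\subset H^1(L,A^t[p^\infty])$ be the usual Selmer group, and let
$\Sel_p'$ be the group defined by omitting the conditions above $p$.  Put
$X_L=\Sel_p(A^t/L)^\dual$ and $Y_L=\Sel'_p(A^t/L)^\dual$, where $\dual$ denotes
the Pontrjagin dual.  Tate local duality gives an exact sequence of
$\Zp[G]$-modules
\begin{equation}\label{eq:basic}
M_L\stackrel{\rho_L}{\maps}Y_L\maps X_L\maps0.
\end{equation}
For $L'=L^\Delta$ with $\Delta\subset G$, let $\pi:Y_L\to Y_{L'}$ and
$\nu:Y_{L'}\to Y_L$ be dual to restriction and corestriction, and likewise for
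$X$.  Then
$$
\nu\pi=\sum_{\sigma\in\Delta}\sigma,\qquad
\pi\rho_L=\rho_{L'}\Tr_{L/L'},\qquad \rho_L|_{M_{L'}}=\nu\rho_{L'},
$$
and $\pi$ is onto since $A^t(L)[p]=0$.

\begin{lemma}\label{lemma:global}
\begin{enumerate}
\item The $\Zp$-rank of $Y_L$ is at least $r[L:K]$.
\item $X_L$ is finite if and only if $\Sel_p(A/L)$ is.  In that case
$X_L\cong\Sel_p(A/L)=\Sha(A/L)[p^\infty]$, and $\nu:X_{L'}\to X_L$ is the
restriction map, which is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma$ consist of the infinite primes, the bad primes and the primes over
$p$.  By the global Euler characteristic formula,
$H^1(K_\Sigma/L,A^t[p^\infty])$ has corank at least $g[L:\Q]$.  The groups
$H^1(L_\p,A^t)[p^\infty]$ with $\p\nmid p$ are finite, so part 1 follows.

For part 2, the Selmer groups of $A$ and $A^t$ have the same corank because the
two varieties are isogenous.  When they are finite, they are dual under the
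Cassels--Tate pairing \cite[I.6]{Milne}, for which restriction and
corestriction are adjoint.  Restriction is injective since $A(L)[p]=0$.
\end{proof}

\begin{prop}\label{prop:free}
Assume {\rm(b)} and that $\Sel_p(A/K)=0$.  Then $\rho_K$ is an isomorphism and
$Y_L$ is free of rank $r$ over $\Zp[G]$.  Moreover $\pi$ identifies $Y_{L'}$
with $(Y_L)_\Delta$, and $\nu$ identifies $Y_{L'}$ with $Y_L^\Delta$.
\end{prop}

\begin{proof}
The Tamagawa factors of $A$ and $A^t$ agree \cite{McCallum}.  By the fixed
point principle they remain prime to $p$ in unramified $p$-extensions.  Hence
restriction on $H^1(\,\cdot\,,A^t)[p^\infty]$ is injective in $L/L'$ at every
prime not over $p$ \cite[I.3.8]{Milne}.  Inflation--restriction then gives
$\Sel'_p(A^t/L')=\Sel'_p(A^t/L)^\Delta$, which is the assertion about $\pi$.

Since $X_K=0$, the map $\rho_K$ is onto.  By Nakayama's lemma $Y_L$ is
generated by $r$ elements over $\Zp[G]$.  Lemma \ref{lemma:global}(1) now shows
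that $Y_L$ is free of rank $r$ and that $\rho_K$ is injective.  The assertion
about $\nu$ follows from the formula for $\nu\pi$.
\end{proof}

For $L=K_n$ we use the subscript $n$, and a bar denotes reduction mod $p$.
Since $M_n$ is torsion-free, so is $M_n/M_{n-1}$, and therefore
$\bM_{n-1}\subset\bM_n$.  For $n\geq1$ put
$$
w_n=p^n-p^{n-1},\qquad \Phi_n=\sum_{j=0}^{p-1}\gamma^{jp^{n-1}}\equiv T^{w_n}\pmod p.
$$
The ring $\Zp[[T]]/(\Phi_n)\cong\Zp[\mu_{p^n}]$ is a discrete valuation ring
with uniformizer $T$, in which $p$ has valuation $w_n$.  The two modules to be
compared are
$$
C_n=X_n/\Phi_nX_n\qquad\text{and}\qquad
B_n=\im\big(\Tr_{n/n-1}:M_n\to\bM_{n-1}\big).
$$
Since $\nu\pi=\Phi_n$ and $\pi$ is onto, the sequence
\begin{equation}\label{eq:XC}
X_{n-1}\stackrel{\nu}{\maps}X_n\maps C_n\maps0
\end{equation}
is exact.  Thus $X_n$ is finite if and only if $X_0,C_1,\dots,C_n$ are, and
then Lemma \ref{lemma:global}(2) gives
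\begin{equation}\label{eq:order}
\#X_n=\#X_0\cdot\#C_1\cdots\#C_n.
\end{equation}

We have $(\Phi_n,\gamma^{p^{n-1}}-1)=(p,\gamma^{p^{n-1}}-1)=(p,T^{p^{n-1}})$.
So $\pi$ induces a surjection
\begin{equation}\label{eq:CB}
C_n/T^{p^{n-1}}C_n\maps\bY_{n-1}/\rho_{n-1}(B_n),
\end{equation}
which is bijective under the hypotheses of Proposition \ref{prop:free}.  By
Lemma \ref{lemma:global}(1) we have $\dim\bY_{n-1}\geq\dim\bM_{n-1}$, and hence
\begin{equation}\label{eq:lower}
\#C_n\geq\#(\bM_{n-1}/B_n).
\end{equation}

The module $M_n/M_{n-1}$ is torsion-free and killed by $\Phi_n$, so it is free
of rank $r$ over $\Zp[\mu_{p^n}]$.  Its quotient $B_n$ is therefore generated
by $r$ elements over $\Omega$.  In the same way, the part $B_{n,v}$ of $B_n$
above $v$ is generated by $gf_v$ elements.

\begin{prop}\label{prop:C}
Assume {\rm(b)}, that $\Sel_p(A/K)=0$, and that $\bM_0\subset B_n$.  Write
$B_n\cong\bigoplus_{i=1}^r\Omega/T^{p^{n-1}-a_i}$.  Then
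$C_n\cong\bigoplus_{i=1}^r\Omega/T^{a_i}$ and $pX_n=\nu X_{n-1}$.
\end{prop}

\begin{proof}
The kernel of $T$ on $B_n$ has dimension at most $r$ and contains $\bM_0$.  So
it equals $\bM_0$, and every $a_i$ is less than $p^{n-1}$.  By Proposition
\ref{prop:free}, $\rho_{n-1}$ is injective on $\bM_0$.  It therefore embeds
$B_n$ in $\bY_{n-1}\cong(\Omega/T^{p^{n-1}})^r$, and by the theory of
elementary divisors the cokernel is $\bigoplus\Omega/T^{a_i}$.

This cokernel is killed by $T^{p^{n-1}-1}$.  By (\ref{eq:CB}) and Nakayama's
lemma it is all of $C_n$.  In particular $pC_n=0$, so
$pX_n\subset\Phi_nX_n$.  Now $C_n=\overline X_n/T^{w_n}\overline X_n$ is killed
by $T^{w_n-1}$.  A second use of Nakayama's lemma gives
$T^{w_n}\overline X_n=0$, that is, $\Phi_nX_n\subset pX_n$.
\end{proof}

\section{Formal groups}\label{sec:formal}

This section and the next are local.  Let $k/\Qp$ be unramified of degree $f$,
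with ring of integers $W$, residue field $\F$ and Frobenius $\sigma$.  Let
$k_\infty/k$ be a totally ramified $\Zp$-extension, with layers $k_n$, rings of
integers $\cO_n$ and maximal ideals $\m_n$.  Now $\gamma=1+T$ generates
$\Gal(k_\infty/k)$.  Put $R=\F[[T]]$, with $\sigma$ acting on the coefficients,
and normalize $\ordp(p)=1$.

\subsection{Elements of trace zero}

Since $(1+pW)^{p^i}=1+p^{i+1}W$, class field theory shows that the upper
ramification breaks of $k_n/k$ are $1,\dots,n$.  Hence $k_n/k_{n-1}$ has break
$t_n=(p^n-1)/(p-1)$ and different $p\m_n^{p-2}$, and by \cite[V.3]{Serre}
\begin{equation}\label{eq:tr}
\Tr_{n/n-1}(\m_n^i)=p\,\m_{n-1}^{\lfloor(i+p-2)/p\rfloor}.
\end{equation}
Thus $\ve_n=p^{-1}\Tr_{n/n-1}$ projects $\cO_n$ onto $\cO_{n-1}$.  Its kernel
$N_n$ is free of rank one over the discrete valuation ring
$W[[T]]/(\Phi_n)$, by the normal basis theorem.

Let $\varpi$ be a uniformizer of $k_n$ with norm $\varpi'\in k_{n-1}$ and
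minimal polynomial $X^p+\sum_{i=1}^{p-1}u_iX^i-\varpi'$.  The non-zero terms of
the derivative at $\varpi$ have distinct valuations, so each of them lies in
the different.  Therefore
\begin{equation}\label{eq:norm}
\varpi^p\equiv\varpi'\pmod{p\varpi^{p-1}}.
\end{equation}
Fix a uniformizer $\eta$ of $k_1$ whose norm is $-p$ mod $p^2$.  By
(\ref{eq:norm}), $\eta^p\equiv-p\pmod{p\eta^{p-1}}$, and $y\mapsto y^p$ gives
Galois equivariant ring isomorphisms $\cO_{n+1}/\eta\cong\cO_n/p$.

Let $\fb\subset\cO_\infty$ be the ideal of elements with $\ordp>1/(p-1)$.  It
contains $p$ and $\eta^{p-1}$, and $\fb\cap\cO_n=\m_n^{t_n+1}$.  Write $\bO_n$
and $\bN_n$ for the images of $\cO_n$ and $N_n$ in $\cO_\infty/\fb$.  By
(\ref{eq:tr}), $\ve_n$ preserves $\fb\cap\cO_n$.  Counting dimensions, we get
$$
\bO_n=\bO_{n-1}\oplus\bN_n,\qquad \bN_n\cong R/T^{p^{n-1}}.
$$
In particular $\bO_1=\F\oplus\F\eta$ has trivial Galois action.

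\begin{lemma}\label{lemma:y}
There are $s\in\F$ and generators $y_n$ of the $R$-modules $\bN_{n+1}$
$(n\geq1)$ such that, with $y_0=\eta-s\in\bO_1$,
$$
y_n^p=y_{n-1}\qquad\text{and}\qquad T^{w_n}y_n\in\eta R^\times y_n\qquad(n\geq1).
$$
\end{lemma}

\begin{proof}
For $n\geq1$, multiplication by $\eta$ is an $R$-linear endomorphism of
$\bN_{n+1}\cong R/T^{p^n}$.  Its cokernel is $N_{n+1}/\eta N_{n+1}$, which has
dimension $p^n-p^{n-1}$.  So $\eta$ acts as $T^{w_n}$ times a unit.  This gives
the second relation for any choice of generators.

We claim that Frobenius maps $\bN_{n+1}$ into $\bN_n$ for $n\geq2$.  Reduce
$\ve_{n+1}$ modulo $\eta$ and transport it by Frobenius.  The result is an
equivariant $\cO_{n-1}$-linear projection $\ve':\cO_n/p\to\cO_{n-1}/p$ which
kills $y^p$ for all $y\in N_{n+1}$.  By the first paragraph,
$$
\eta N_n\subset T^{w_{n-1}}N_n+(N_n\cap\fb)=T^{w_{n-1}}N_n+pN_n.
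$$
On $\cO_{n-1}/p$ the operator $T^{w_{n-1}}$ is $\Tr_{n-1/n-2}$, which is zero
by (\ref{eq:tr}).  Hence $\eta\,\ve'(N_n)=0$.  As $p/\eta\in\fb$, it follows
that $\ve'\equiv\ve_n\pmod\fb$, and this proves the claim.

Frobenius maps $\bO_{n+1}$ onto $\bO_n$ for all $n$.  So it maps $\bN_{n+1}$
onto $\bN_n$ for $n\geq2$.  Likewise the image of $\bN_2$, together with $\F$,
spans $\bO_1$.  This image is a cyclic module killed by $T$, so it is a line
$\F(\eta-s)$.  Now choose $y_n$ to be any preimage of $y_{n-1}$.
\end{proof}

\subsection{Local points}

Let $\cG$ be a commutative formal Lie group over $W$ of dimension $g$ and
finite height, with Lie algebra $\g$.  We use the following facts from
Cartier's theory of liftings; see \cite[Chapter VII]{Lazard} or
\cite[\S30]{Haz78}.

The covariant Dieudonn\'e module $D$ of the special fibre is free of finite
rank over $W$.  It has a $\sigma$-linear operator $F$ and a topologically
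nilpotent $\sigma^{-1}$-linear operator $V$ with $FV=VF=p$.  The lift $\cG$
determines a surjection $D\to\g$, written $x\mapsto\langle x\rangle$, whose
kernel $D^0$ satisfies $D^0+pD=VD$.  Put $\vp=V^{-1}=F/p$.  For every $x\in D$
the series
$$
\ell(x,X)=\sum_{i\geq0}\langle\vp^ix\rangle X^{p^i}
$$
is the logarithm of a point of $\cG(XW[[X]])$.  Modulo $p$ we have
$\bD^0=V\bD=\ker F$ and $\bD=F\bD\oplus\vp\bD^0$, with $\dim F\bD=g$.

As in section \ref{sec:iwasawa}, $M_n=\cG(\m_n)$ is torsion-free and
$\bM_{n-1}\subset\bM_n$.  We identify $M_n$ with its image under the logarithm.
Then $\cG(\fa)=\g\otimes\fa$ for each ideal $\fa$ of $\cO_n$ contained in
$\fb$.  In particular $M_0=p\g$ and $\g\otimes p\fb\subset pM_\infty$.

The operator $(1-\vp)^{-1}=-V(1-V)^{-1}$ maps $D$ onto $VD$.  So
$\tau(x)=\langle(1-\vp)^{-1}x\rangle$ defines a surjection $\tau:\bD\to\bM_0$
with kernel $(1-\vp)\bD^0$.  For $x\in\bD$, $c\in\F$ and $y\in\m_\infty$, set
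$$
\kappa(x,c+y)=\tau(c^px)+\ell(x,y^p)\ \in\ \bM_\infty.
$$

\begin{prop}\label{prop:kappa}
This defines a biadditive, Galois equivariant map
$\kappa:\bD\times\bO_\infty\to\bM_\infty$ with the following properties.
\begin{enumerate}
\item $\kappa(x,cy)=\kappa(c^px,y)$ for $c\in\F$.
\item $\kappa(x,y)=\kappa(\vp x,y^p)$ for $x\in\bD^0$.
\item $\kappa(x,\eta y)=\kappa(Fx,y^p)$.
\item The $\kappa(x,y)$ with $x\in\bD$ and $y\in\bO_{n+1}$ generate $\bM_n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $S_j=S_j(y,z)$ be the Witt polynomials defined by
$y^{p^i}+z^{p^i}=\sum_{j\leq i}p^jS_j^{p^{i-j}}$; the polynomial $S_j$ is
homogeneous of degree $p^j$.  For $y,z\in\m_\infty$, rearranging the series
gives
$$
\ell(x,y^p)+\ell(x,z^p)=\ell(x,(y+z)^p)+p\sum_{j\geq1}\ell(F^{j-1}x,S_j).
$$
So $\kappa$ is additive in $y$.  If $y\in\fb$ then $y^p\in p\fb$, and hence
$\ell(x,y^p)\in pM_\infty$.  Thus $\kappa$ is well defined.  Equivariance is
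clear, and part 1 follows on using Teichm\"uller representatives.  It therefore
suffices to prove parts 2 and 3 for $y=1$ and for $y\in\m_\infty$.

Part 2 follows from the description of $\ker\tau$ and from the identity
$\ell(x,y)=\langle x\rangle y+\ell(\vp x,y^p)$.  Multiplying this identity by
$p$ gives
\begin{equation}\label{eq:p}
p\langle x\rangle y\equiv-\ell(Fx,y^p)\pmod{pM_\infty}\qquad(y\in\m_\infty).
\end{equation}
Since $\eta^p\equiv-p\pmod{p\fb}$ and $p$ is odd, we have
$\ell(x,\eta^py^p)\equiv-p\langle x\rangle y^p$ modulo $\g\otimes p\fb$.  For
$y\in\m_\infty$, part 3 now follows from (\ref{eq:p}) applied to $y^p$.  For
$y=1$ it follows from $(1-\vp)^{-1}F=p(1-\vp)^{-1}-p$.

For part 4, let $\varpi$ be a uniformizer of $k_{n+1}$ with norm
$\varpi'\in k_n$.  Let $I_i$ be the image of $\g\otimes p\varpi^i\cO_{n+1}$ in
$\bM_\infty$; it is zero for large $i$.  For $i\geq1$, formulas (\ref{eq:norm})
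and (\ref{eq:p}) give
$$
\kappa(x,\varpi^i)\equiv\ell(x,\varpi'^{\,i})\pmod{I_{pi-1}},\qquad
p\langle x\rangle\varpi^i=-\kappa(Fx,\varpi^i)\quad\text{in }\bM_\infty.
$$
The elements $p\langle x\rangle\varpi^i$ generate $I_i/I_{i+1}$, and $pi-1>i$.
By descending induction, $I_1$ is contained both in $\bM_n$ and in the span of
the $\kappa(x,\varpi^i)$.  Hence that span equals the sum of $I_1$ and the span
of the $\ell(x,\varpi'^{\,i})$.  The latter points generate $\bM_n$, because
they generate each quotient $\cG(\m_n^i)/\cG(\m_n^{i+1})$.
\end{proof}

Put $\cD=\bD[[T]]$ and extend $F$ and $\vp$ by $T$-linearity.  Define
$\Omega$-linear maps
$$
c_n:\cD\maps\bM_n,\qquad c_n\Big(\sum x_iT^i\Big)=\sum T^i\kappa(x_i,y_n).
$$
Lemma \ref{lemma:y} and Proposition \ref{prop:kappa} give units
$b_n\in R^\times$ such that, for $n\geq1$,
\begin{equation}\label{eq:rel}
c_n(x)=c_{n-1}(\vp x)\quad(x\in\bD^0[[T]]),\qquad
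T^{w_n}c_n(x)=c_{n-1}(b_nFx)\quad(x\in\cD).
\end{equation}
In particular $\im c_{n-1}\subset\im c_n$.  Since
$\bO_{n+1}=\F\oplus\bigoplus_{m=0}^nRy_m$, it follows that
$\bM_n=\bM_0+\im c_n$.

\begin{lemma}\label{lemma:c0}
For $x\in\bD$ we have $c_0(x)=\tau((F-\theta)x)$, where $\theta=\alpha^{1-p}$ is
defined as in the introduction.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:kappa}, $c_0(x)=\tau(Fx-s^px)$.  The constant $s$ does
not depend on $\cG$, so we can compute it using the multiplicative group.  There
$D=W$, $F=\sigma$ and $\tau(x)=-px^{1/p}$.  By (\ref{eq:rel}), the image of the
norm map in $\bM_0$ is $T^{w_1}\bM_1=c_0(\bD)$.  So the norms of principal units
of $k_1$ are, modulo $p^2$, the elements $1+p(z^p-sz)$.  By class field theory
$\Tr_{\F/\Fp}(\alpha(z^p-sz))=0$ for all $z\in\F$.  Hence
$\alpha^{1/p}=\alpha s$, that is, $s^p=\theta$.
\end{proof}

For the rest of this section and the next we assume that {\it $F-1$ is
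bijective on $\bD$}.  Then so is $F-\theta$, because
$(F-\theta)(\alpha^{-1}x)=\alpha^{-p}(F-1)x$.  Hence $c_0$, and with it every
$c_n$, is onto.  The kernel of $c_0$ is
$$
Z=Z_0+T\cD,\qquad Z_0=(F-\theta)^{-1}(1-\vp)\bD^0,
$$
and $\delta_n=\dim_{\Fp}(U_n\cap Z_0)$.

Fix a splitting $\bD=\bD^0\oplus D'$.  For $m\geq1$ define $\sigma$-linear
operators on $\cD$ by
$$
J_m(x^0+x')=T^{w_m}\vp x^0+b_mFx'\quad(x^0\in\bD^0[[T]],\ x'\in D'[[T]]),\qquad
J_m^*=T^{w_m}J_m^{-1}.
$$

\begin{thm}\label{thm:formal}
There is an injective $\Omega$-linear map $\iota:\bM_\infty\to\cD[1/T]/Z$ such
that $\iota(c_n(x))=T^{1-p^n}J_1\cdots J_n(x)$ for all $n\geq0$ and $x\in\cD$.
\end{thm}

\begin{proof}
The operator $J_m^*$ sends $\vp x^0$ to $x^0$ and $b_mFx'$ to $T^{w_m}x'$.  So
it is injective on $\cD$, with image of $\Fp$-codimension $fgw_m$, and
(\ref{eq:rel}) says that $c_{m-1}=c_mJ_m^*$.  Thus $\ker c_n$ contains
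$J_n^*\cdots J_1^*Z$, which has codimension $fg(1+w_1+\dots+w_n)=fgp^n$.  This
is the dimension of $\bM_n$, so the inclusion is an equality.  The formula
therefore defines injections on the $\bM_n$, and they are compatible.
\end{proof}

\section{Weights}\label{sec:weights}

We filter the spaces $U_i$ of (\ref{eq:U}) by subspaces indexed by real numbers
$a$.  Let $U_1^{\leq a}$ be $U_1$ for $a\geq0$ and $0$ for $a<0$, and set
$$
U_{i+1}^{\leq a}=F\big(U_i^{\leq a/p}\big)\oplus\vp\big(U_i^{\leq(a-p+1)/p}\cap\bD^0\big).
$$
The {\it weights} of $U_i$ are the $g$ jumps of this filtration, counted with
multiplicity.  Call a basis of $U_i$ {\it adapted} if each $U_i^{\leq a}$ is
spanned by part of it.  Each member $u_j$ of such a basis has a weight $a_j$.

We can always choose an adapted basis such that $U_i\cap\bD^0$ is also spanned
by part of it.  Then an adapted basis of $U_{i+1}$ is given by
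\begin{equation}\label{eq:step}
Fu_j\ \text{of weight}\ pa_j\ \ (u_j\notin\bD^0),\qquad
\vp u_j\ \text{of weight}\ pa_j+p-1\ \ (u_j\in\bD^0).
\end{equation}
Hence the weights of $U_n$ are even integers satisfying
\begin{equation}\label{eq:sum}
0\leq a_j<p^{n-1},\qquad \sum_ja_j=(p-1)\sum_{i=1}^{n-1}d_i\,p^{n-1-i}.
\end{equation}

For $0\leq l<n$, put $P_{n,l}=J_{l+1}\cdots J_{n-1}(U_1[[T]])$ and
$P_n=P_{n,0}$.  The next proposition rests on the rapid growth of the exponents
$w_m$.

\begin{prop}\label{prop:weights}
Let $u_1,\dots,u_g$ be an adapted basis of $U_{n-l}$, with weights $a_j$.  Then
$P_{n,l}$ has an $R$-basis $\{T^{p^la_j}\tilde u_j\}$ with
$\tilde u_j\equiv u_j\pmod{T^{w_{l+1}}\cD}$.
\end{prop}

\begin{proof}
Two adapted bases differ by an invertible matrix which replaces each $u_j$ by a
combination of vectors of weight at most $a_j$.  The same substitution can be
made in the $\tilde u_j$.  So it is enough to treat one adapted basis for each
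$l$.

We use descending induction on $l$, the case $l=n-1$ being trivial.  Suppose
that the assertion holds for some $l\geq1$, and take the basis as in
(\ref{eq:step}).  If $u_j\notin\bD^0$, then
$$
b_l^{-1}J_l\tilde u_j\equiv Fu_j\pmod{T^{w_l}}.
$$
If $u_j\in\bD^0$, then since $w_{l+1}-w_l\geq w_l$,
$$
T^{-w_l}J_l\tilde u_j\equiv\vp u_j\pmod{T^{w_l}}.
$$
The new exponents of $T$ are $p^{l-1}(pa_j)$ and
$p^la_j+w_l=p^{l-1}(pa_j+p-1)$ respectively.  By (\ref{eq:step}) this is the
assertion for $l-1$.
\end{proof}

Let $P_n'=\cD\cap P_n[1/T]$ be the saturation of $P_n$, and define $P'_{n,l}$
similarly.  It is the span of the $\tilde u_j$.

\begin{lemma}\label{lemma:close}
Suppose that $l<n\leq n'$ and $U_{n-l}=U_{n'-l}$.  Then
$P_n'+T^c\cD=P_{n'}'+T^c\cD$, where $c=(p-2)p^l+1$.
\end{lemma}

\begin{proof}
Put $J=J_1\cdots J_l$.  Both $J$ and $T^{p^l-1}J^{-1}$ preserve $\cD$.  If
$x\in P'_n$, then $T^{p^l-1}J^{-1}x\in P'_{n,l}$.  By Proposition
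\ref{prop:weights} this element is congruent mod $T^{w_{l+1}}$ to some
$z\in P'_{n',l}$.  Since $w_{l+1}-p^l+1=c$, the element $T^{1-p^l}Jz$ is
congruent to $x$ mod $T^c$, and so it lies in $P'_{n'}$.  The opposite
inclusion is proved in the same way.
\end{proof}

\begin{thm}\label{thm:trace}
Let $n\geq1$, let $B_n$ be the image of $\Tr_{n/n-1}:M_n\to\bM_{n-1}$, and let
$a_1,\dots,a_g$ be the weights of $U_n$.  Then
$$
\dim_{\Fp}(\bM_{n-1}/B_n)=f\sum_ja_j+\delta_n,\qquad
\dim_{\Fp}\big(\bM_0/(\bM_0\cap B_n)\big)=\delta_n.
$$
If $\delta_n=0$, then $B_n\cong\bigoplus_j(\Omega/T^{p^{n-1}-a_j})^f$.
\end{thm}

\begin{proof}
By (\ref{eq:rel}), $B_n=T^{w_n}\bM_n=c_{n-1}(U_1[[T]])$.  By Theorem
\ref{thm:formal} and Proposition \ref{prop:weights}, $\iota(B_n)=(P+Z)/Z$, where
$$
P=T^{1-p^{n-1}}P_n=\bigoplus_jR\cdot T^{-(p^{n-1}-1-a_j)}\tilde u_j.
$$
The $\tilde u_j$ reduce mod $T$ to a basis of $U_n$, and $a_j\leq p^{n-1}-1$.
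Hence $P\cap\cD=P_n'$.

Since $\iota(\bM_0)=\cD/Z=\bD/Z_0$, the subgroup $\bM_0\cap B_n$ corresponds to
the image of $U_n$ in $\bD/Z_0$.  Both $U_n$ and $\bD/Z_0$ have dimension $fg$
over $\Fp$, so this image has codimension $\delta_n$.

Similarly $P\cap Z$ contains $TP_n'$ with quotient $U_n\cap Z_0$.  Thus
$B_n\cong P/(P\cap Z)$ is the quotient of
$P/TP_n'\cong\bigoplus_jR/T^{p^{n-1}-a_j}$ by a subspace of dimension
$\delta_n$.  The remaining assertions follow.
\end{proof}

\begin{remark}\label{rmk:examples}
We give two examples.

(1) Let $\cG/\Zp$ have dimension one and height $h\geq2$, and let $\theta=1$.
Then $\bD$ has a basis $x_1,\dots,x_h$ in which $\bD^0$ is spanned by
$x_1,\dots,x_{h-1}$, with $\vp x_i=x_{i+1}$ for $i<h$ and $Fx_h=cx_1$.  The line
$U_i$ is spanned by $x_j$, where $j\equiv i\pmod h$.  So $d_i=0$ if $h\mid i$,
and $d_i=1$ otherwise.  The space $(1-\vp)\bD^0$ consists of the vectors with
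coordinate sum zero.  Hence $\delta_i=0$ unless $h\mid i$ and $c=1$.

(2) If $F^2\bD\cap V^2\bD$ contains some $x\neq0$, then $\delta_2>0$.  Indeed
$\vp x\in U_2$.  Also $V\vp x\in V^2\bD$ gives $\vp x\in V\bD+F\bD$, so
$F\vp x\in F^2\bD$.  We can therefore solve
$(F-\theta)z=x-F(\theta^{-1}\vp x)$ with $z\in F^2\bD\subset U_2$.  Then
$(F-\theta)(\theta^{-1}\vp x+z)=(1-\vp)x$, which is non-zero because $V$ is
nilpotent.  This applies to a supersingular abelian surface that is not
superspecial, since there $F^2\bD$ and $V^2\bD$ both equal the line
$F\bD\cap V\bD$.
\end{remark}

\section{Main argument}\label{sec:main}

We return to the global notation of section \ref{sec:iwasawa}.  Let $v\mid p$
have $h_v<\infty$, and let $k$ be as in the introduction.  The linear operator
$1-F^{[\F:\Fp]}$ on $D$ has determinant dividing $\#A(\F)$, which is prime to
$p$ by (a).  So $F-1$ is bijective on $\bD$, and sections \ref{sec:formal} and
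\ref{sec:weights} apply to $\hat A$ over $k$.

\begin{prop}\label{prop:semilocal}
We have $\dim(\bM_{n-1}/B_n)\geq q_n$, with equality if and only if the level
$n$ is regular.  In that case $\bM_0\subset B_n$, and the non-zero $a_i$ of
Proposition \ref{prop:C} are the non-zero members of $\cA_n$.
\end{prop}

\begin{proof}
We treat each $v\mid p$ separately and write $h=h_v$.  Recall that
$B_{n,v}\cong\bigoplus_{i=1}^{gf_v}\Omega/T^{\beta_i}$ with
$0\leq\beta_i\leq p^{n-1}$.

If $n\leq h$, then $v$ is unramified in $K_n$ and the trace is onto.  So
$B_{n,v}$ is the whole $v$-part of $\bM_{n-1}$, and every $\beta_i$ equals
$p^{n-1}$.

If $n>h$, apply Theorem \ref{thm:trace} at level $n-h$ to each prime of $K_h$
over $v$.  These primes are conjugate, and their degrees over $\Qp$ add up to
$f_vp^h$.  Let $a_j$ be the weights of $U_{v,n-h}$.  Then $B_{n,v}$ has
codimension at least $f_vp^h\sum_ja_j$, with equality exactly when
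$\delta_{v,n-h}=0$.  By (\ref{eq:sum}) these numbers add up to $q_n$.

Suppose that $\delta_{v,n-h}=0$.  Then $B_{n,v}$ contains the $v$-part of
$\bM_0$.  Over the subring $\Fp[[T^{p^h}]]$, it is a sum of $gf_vp^h$ cyclic
modules of odd lengths $p^{n-h-1}-a_j$.  Over this subring,
$\Omega/T^{\beta_i}$ is a sum of $p^h$ cyclic modules, possibly zero, of lengths
$\lfloor\beta_i/p^h\rfloor$ and $\lceil\beta_i/p^h\rceil$.  Both lengths occur,
and two consecutive integers cannot both be odd, so $p^h\mid\beta_i$.  Hence
the $\beta_i$ are the numbers $p^{n-1}-p^ha_j$, each taken $f_v$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\Sel_p(A/K_n)$ is finite.  By Lemma \ref{lemma:global},
(\ref{eq:order}), (\ref{eq:lower}) and Proposition \ref{prop:semilocal},
$$
\#\Sel_p(A/K_n)\geq\#\Sel_p(A/K)\cdot p^{e_n},
$$
and the inequality is strict if some level $m\leq n$ is irregular.  Since
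$A(K)[p]=0$, the group $\Sel_p(A/K)$ vanishes if and only if $A(K)$ is finite
and $\Sha(A/K)[p]=0$.  This proves the lower bound and the necessity of the
conditions for equality.

Conversely, assume these conditions.  By Propositions \ref{prop:C} and
\ref{prop:semilocal}, for $1\leq m\leq n$ we have
$$
C_m\cong\bigoplus_{a\in\cA_m}\Omega/T^a,\qquad pX_m=\nu X_{m-1}.
$$
So $X_n$ is finite of order $p^{e_n}$, and Lemma \ref{lemma:global} gives
part 1.  The same lemma identifies $X_n$ with $\Sha_n$ and $\nu$ with
restriction.  Hence $p^jX_n\cong X_{n-j}$ and
$p^jX_n/p^{j+1}X_n\cong C_{n-j}$, which is part 3.  This quotient has dimension
$q_{n-j}$, and part 2 follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ell}]
Let $u$ generate $D^0$ over $\Zp$ and put $u'=\vp u$.  From
$p\vp^2-a_p\vp+1=0$ we get $Fu=0$ and $Fu'=-u$ in $\bD$.  So $U_i=\F u$ and
$d_i=1$ for odd $i$, while $U_i=\F u'$ and $d_i=0$ for even $i$.  This gives the
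formula for $e_n$.  Next,
$$
(1-\vp)(yu)=yu-y^pu',\quad (F-\theta)(xu)=-\theta xu,\quad
(F-\theta)(xu')=-x^pu-\theta xu'.
$$
Hence $\delta_i=0$ for odd $i$.  For even $i$, $\delta_i$ is the dimension of
the space of $x\in\F$ with $x^{p^2}+\theta x=0$.

If $[\F:\Fp]$ is odd, then $x^{p^2-1}$ has norm $1$ to $\Fp$ for $x\neq0$,
whereas $-\theta=-\alpha^{1-p}$ has norm $-1$.  So there is no non-zero root.
If $\theta=1$, each non-zero root generates $\F_{p^4}$.
\end{proof}

\begin{remark}\label{rmk:pm}
In Corollary \ref{cor:ell}, let $a_p=0$, let $K_\infty$ be cyclotomic, and
assume the conditions for equality.  Let $\omega^+$ and $\omega^-$ be the
products of the $\Phi_m$ over even and odd $m$ with $1\leq m\leq n$.  By
\cite{Kobayashi} and \cite[\S3]{KO}, $M_n=M_n^++M_n^-$ with
$T\omega^\pm M_n^\pm=0$.  So $\rho_n(M_n^\pm)\subset\omega^\mp Y_n$, and
$\Sha_n$ maps onto $(\Zp[\Gal(K_n/K)]/(\omega^+,\omega^-))^{[K:\Q]}$.  A
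resultant computation shows that this module has order $p^{e_n}$, so the map is
an isomorphism.  In general we determine the Galois structure only on the
graded pieces in Theorem \ref{thm:main}(3).
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:irregular}]
Let $\cD$, $Z$, $J_n$, $P_n$ and $P_n'$ now denote the direct sums of the local
objects over all $v\mid p$.  Then $P_n\subset P'_n$ are free of rank $r$ over
$\Omega$, and the elementary divisors $T^{a_1},\dots,T^{a_r}$ of this inclusion
are given by $\cA_n$.  By (\ref{eq:order}) we may extend the definition of
$\lambda_n$ to all $n\geq1$ by setting $\lambda_n=\ordp(\#C_n)-q_n\leq\infty$.

By Proposition \ref{prop:free} we can identify $\bY_n$ with
$T^{-p^n}\Omega^r/\Omega^r$ in such a way that the maps $\nu$ become
inclusions.  The $\rho_n$ then give a map $\bM_\infty\to(\Omega[1/T]/\Omega)^r$.
The target is an injective $\Omega$-module, so this map extends along $\iota$ to
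$\cD[1/T]/Z$.  Since $\Hom_\Omega(\Omega[1/T],\Omega[1/T]/\Omega)=\Omega[1/T]$,
the extension is induced by $T^{-1}\Psi$ for some linear map
$\Psi:\cD[1/T]\to\Omega[1/T]^r$.  As $T\cD\subset Z$, we have
$\Psi(\cD)\subset\Omega^r$.

By Theorem \ref{thm:formal},
$\overline X_n\cong\Omega^r/(\Psi J_1\cdots J_n\cD+T^{p^n}\Omega^r)$.  Also
$J_n\cD\equiv U_1[[T]]\pmod{T^{w_n}}$.  Therefore
\begin{equation}\label{eq:Cp}
C_n/pC_n\cong\Omega^r/(\Psi P_n+T^{w_n}\Omega^r).
\end{equation}

Put $\lambda_n'=\dim(\Omega^r/\Psi P_n')\leq\infty$.  We claim that
$\lambda_n=\lambda'_n$ whenever either one is at most $(p-2)p^{n-1}$.  Let
$\beta_1,\dots,\beta_r\leq\infty$ be the exponents of the elementary divisors of
$\Psi:P_n\to\Omega^r$.  This map factors through $P'_n$.  So, with both lists in
increasing order, $\beta_j\geq a_j$ and $\sum(\beta_j-a_j)=\lambda_n'$.  If all
$\beta_j<w_n$, then (\ref{eq:Cp}) and Nakayama's lemma give $pC_n=0$, and so
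$\lambda_n=\lambda_n'$.  If some $\beta_j\geq w_n$, then both numbers are at
least $w_n-a_j>(p-2)p^{n-1}$.  This proves the claim.

Now let $n_0\leq n<n_0+m$, and let $n'\geq n$ be congruent to $n$ mod $m$.
Apply Lemma \ref{lemma:close} with $l=n-i$.  By the claim
$\lambda_n'=\lambda_n<c$, so $T^{c-1}\Omega^r\subset\Psi P_n'$.  The lemma gives
$\Psi P'_{n'}+T^c\Omega^r=\Psi P_n'$, and hence $\Psi P'_{n'}=\Psi P'_n$ by
Nakayama's lemma.  Thus $\lambda'_{n'}=\lambda_n$, and the claim gives
$\lambda_{n'}=\lambda_n$.  In particular every $C_n$ is finite, and so is every
$X_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
Put $G=\Gal(L/K)$.  By Proposition \ref{prop:free},
$X_{L^\Delta}=Y_L^\Delta/\rho_L(M_L^\Delta)$ for each $\Delta\subset G$.  By
Theorem \ref{thm:main} this group is finite when $G/\Delta$ is cyclic.  Hence
$\rho_L\otimes\Q$ is an isomorphism and $X_L$ is finite.

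Call a function of $\Delta$ {\it additive} if it has the form
$\sum_{\chi(\Delta)=1}t(\chi)$ for a function $t$ on the characters of $G$.  An
additive function is determined by its values on those $\Delta$ with $G/\Delta$
cyclic, since these give the sum of $t$ over the characters with any prescribed
kernel.  The proposed formula for $L^\Delta$ is additive.  It is correct for
cyclic $G/\Delta$, because the $w_n$ characters of order $p^n$ of a cyclic
quotient contribute $q_n$.  So it remains to show that
$\ordp(\#X_{L^\Delta})$ is additive.

Using $\rho_L$ and the logarithm, regard $Y_L$ and $M_L$ as lattices in
$\bigoplus_v\g_v\otimes_{\cO_K}L$, where $\g_v$ is the Lie algebra of $\hat A$
at $v$.  Let $\xi$ generate a normal basis of $L/K$, and consider the four
lattices
$$
Y_L,\qquad\bigoplus_v\g_v\otimes\cO_K[G]\xi,\qquad
\bigoplus_v\g_v\otimes\cO_L,\qquad M_L.
$$
We check that, for each consecutive pair, $\ordp$ of the generalized index of
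the $\Delta$-invariants is additive.

The first two lattices are free over $\Zp[G]$.  They differ by a matrix over
$\Qp[G]$, and we take for $t(\chi)$ the valuation of $\chi$ of its determinant.

For the second pair we compare discriminants.  The discriminant of
$(\cO_K[G]\xi)^\Delta$ is generated by
$\prod_{\chi(\Delta)=1}(\sum_{\sigma\in G}\chi(\sigma)\sigma\xi)^2$, by the
formula for the group determinant.  The discriminant of $L^\Delta/K$ is the
product of the conductors of the same characters.

For the last pair, the logarithm is injective and maps $\hat A(\m_\p^j)$ onto
$\g_v\otimes\m_\p^j$ for large $j$.  So $\hat A(\m_\p)$ has the same volume as
$\g_v\otimes\m_\p$.  The valuation of the index is then $g$ times the sum of the
residue degrees over $\Q$ of the primes $\p\mid p$ of $L^\Delta$.  This equals
$g\sum_vf_v\cdot\#\{\chi:\chi(\Delta)=1,\ n_v(\chi)=0\}$, which is additive.
\end{proof}

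\end{document}
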